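\documentclass[10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}
\usepackage{hyperref}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sY}{\mathcal{Y}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
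\newcommand{\Psef}{\overline{\Eff}}

\title{Effective divisors on almost homogeneous varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a projective manifold on which a linear algebraic group acts with a dense orbit. Its Cox ring need not be finitely generated and its nef cone need not be polyhedral. We prove that its cone of effective divisors is nevertheless always rational polyhedral, and that this remains true for orbits of codimension one. We also describe the pseudoeffective cone of every almost homogeneous projective manifold, and show that a projective variety with finitely many orbits has a polyhedral cone of curves.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex projective manifold, and let $G$ be a connected linear algebraic group acting on $X$ with a dense orbit. The anticanonical divisor is then big \cite{FZ13}, so $X$ resembles a Fano manifold. For Fano manifolds the cone $\Eff(X)$ of effective divisors is rational polyhedral \cite{BCHM10}, and it is natural to ask whether the same holds for $X$. The question also matters for the conjectures of Batyrev and Manin \cite{BM90}, which are formulated in terms of this cone and are often tested on equivariant compactifications, see \cite{HTT15}.

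The answer is known to be positive when a Borel subgroup $B \subset G$ has large orbits. By a theorem of Hirschowitz \cite{Hir84} (see also \cite{FMSS95}), every effective divisor is linearly equivalent to a $B$-stable effective divisor. This settles the case of solvable groups, for example vector groups \cite{HT99}, and the case of spherical varieties \cite{Bri93}. If $B$ has an orbit of codimension one, there are even finite generation results for rings of sections \cite{Kno93, HS10}.

In general the $B$-orbits have large codimension and there are infinitely many classes of $B$-stable prime divisors. Nor can one rely on the Cox ring: its finite generation is a case of Hilbert's fourteenth problem (cf. \cite{AH06}) and fails in simple examples. We will work with a much smaller set of divisors.

\begin{definition} \label{def:schubert}
Let $X$ be a normal variety with an action of a connected linear algebraic group $G$. A divisor on $X$ is invariant if its prime components are $G$-stable. A Schubert divisor is a divisor $f^* \Sigma$, where $P \subsetneq G$ is a maximal parabolic subgroup, $f \colon X \dashrightarrow G/P$ is a $G$-equivariant rational map, and $\Sigma$ is an effective divisor generating $\Pic(G/P) \cong \Z$.
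\end{definition}

Our main result answers the question, under a weaker assumption on the orbits.

\begin{theorem} \label{thm:main}
Let $X$ be a projective manifold. Assume that a connected linear algebraic group acts on $X$ with an orbit of codimension at most one. Then:
\begin{enumerate}[(a)]
\item The classes of effective divisors form a finitely generated submonoid of the N\'eron--Severi group $\NS(X)$.
\item The cone $\Eff(X)$ is generated by finitely many invariant prime divisors and finitely many Schubert divisors. In particular it is closed and rational polyhedral.
\end{enumerate}
\end{theorem}

To our knowledge this is new even for compactifications of a semisimple group that are equivariant on one side. Nothing is assumed about the stabiliser or the boundary, so the theorem applies to all smooth projective equivariant birational models of $X$. The bound on the codimension is optimal. If $S$ is the blow-up of $\PP^2$ in nine very general points, then $\PGL_{k+1}$ acts on $S \times \PP^k$ with orbits of codimension two, and the effective cone is not polyhedral.

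The theorem is not the shadow of a Mori dream space structure. In Subsection \ref{sub:example} we compute the effective cone of a compactification of $\PGL_3$ whose nef cone is not polyhedral. In this example the boundary divisors do not generate the effective cone.

We obtain Theorem \ref{thm:main} from a statement about arbitrary actions. It says that finite generation can only fail because of the invariant divisors.

\begin{theorem} \label{thm:general}
Let $X$ be a normal variety with an action of a connected linear algebraic group, and let $c \colon \Cl(X) \to \Lambda$ be a homomorphism to a finitely generated abelian group. Assume that the monoid
$$
\Gamma = \{ c(D) \mid D \text{ effective and invariant} \}
$$
is finitely generated. Then:
\begin{enumerate}[(a)]
\item The monoid $\{ c(D) \mid D \text{ effective} \}$ is finitely generated.
\item There are Schubert divisors $D_1, \ldots, D_k$ such that, for every effective divisor $D$, a positive multiple of $c(D)$ lies in $\Gamma + \sum_i \N \, c(D_i)$.
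\end{enumerate}
\end{theorem}

Here $X$ need not be complete. For a homogeneous space we obtain a statement in invariant theory: the algebra generated by the $H$-semi-invariant functions on $G$ can fail to be finitely generated, but its monoid of weights cannot.

\begin{corollary} \label{cor:characters}
Let $H$ be a closed subgroup of a connected linear algebraic group $G$. Then the weights of the $H$-eigenvectors in all finite-dimensional $G$-modules form a finitely generated monoid.
\end{corollary}

We next allow groups that are not linear. A projective manifold $X$ is almost homogeneous if $\Aut^0(X)$ has a dense orbit. Abelian varieties are examples, and their pseudoeffective cone is often round. They turn out to be the only obstruction.

\begin{theorem} \label{thm:albanese}
Let $X$ be an almost homogeneous projective manifold with Albanese map $\alpha \colon X \to A$. Then:
\begin{enumerate}[(a)]
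\item There are effective divisors $D_1, \ldots, D_k$ on $X$ such that
$$
\Psef(X) = \alpha^* \Nef(A) + \sum_{i=1}^k \R_{\geq 0} [D_i].
$$
\item The cone $\Psef(X)$ is rational polyhedral if and only if $A$ is isogenous to a (possibly empty) product of pairwise non-isogenous abelian varieties of Picard number one.
\end{enumerate}
\end{theorem}

Finally we consider curves. The example above shows that a dense orbit does not control the cone of curves, so one needs a condition on the smaller orbits too. The following result extends the polyhedrality known for spherical varieties \cite{Bri93}.

\begin{theorem} \label{thm:curves}
Let $X$ be a projective variety with an action of a connected linear algebraic group $G$. Assume that every $G$-stable subvariety $Y \subset X$ contains an orbit of codimension at most one in $Y$. Then the nef cone and the closed cone of curves of $X$ are rational polyhedral. This applies in particular if $G$ has finitely many orbits.
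\end{theorem}

The proof of Theorem \ref{thm:general} has two parts. We first write a multiple of any effective divisor as a sum of invariant divisors and Schubert divisors (Proposition \ref{prop:reduction}). This is a form of the instability theory of Bogomolov \cite{Bog78}, Kempf \cite{Kem78} and Ramanan--Ramanathan \cite{RR84}. We then show that the classes of Schubert divisors lie in finitely many translates of $\Gamma$ (Proposition \ref{prop:finite}), although the equivariant maps to $G/P$ may form infinitely many families.

\section{Notation and basic facts}

The ground field is $\C$, varieties are irreducible, and $\N$ contains $0$. A divisor on a normal variety is a Weil divisor with integer coefficients. We write $\sim$ for linear and $\equiv$ for numerical equivalence. For a projective manifold $X$, the effective, pseudoeffective and nef cones in $N^1(X) = \NS(X) \otimes \R$ are denoted by $\Eff(X)$, $\Psef(X)$ and $\Nef(X)$; their standard properties can be found in \cite{Laz04}. If $V$ is a vector space, $\PP(V)$ is the space of lines in $V$.

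\subsection{Group actions}

We will use three classical theorems.

\begin{theorem}[{\cite[\S 2, \S 4]{KKLV89}}] \label{thm:linearisation}
Every connected linear algebraic group has a connected finite covering group $G$ such that every line bundle $L$ on a normal $G$-variety $X$ admits a $G$-linearisation. The space $H^0(X, L)$ is then a union of finite-dimensional $G$-modules.
\end{theorem}

Passing to such a covering changes neither the orbits nor the flag varieties $G/P$, so it does not affect Definition \ref{def:schubert}.

\begin{theorem}[Had\v{z}iev, Grosshans {\cite[Thm.9.4]{Gro97}}] \label{thm:hadziev}
Let $R$ be a finitely generated $\C$-algebra with a rational action of a semisimple group, and let $U$ be a maximal unipotent subgroup. Then $R^U$ is finitely generated.
\end{theorem}

\begin{theorem}[Rosenlicht \cite{Ros63}] \label{thm:rosenlicht}
Let an algebraic group $G$ act on a variety $X$. Then there are a dense $G$-stable open set $X^\circ \subset X$ and a surjective morphism $q \colon X^\circ \to T$ to a variety whose fibres are exactly the orbits in $X^\circ$.
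\end{theorem}

Recall also that a connected linear algebraic group $G$ has finitely many conjugacy classes of parabolic subgroups. If $Q \subset G$ is parabolic, every ample divisor on $G/Q$ is very ample. Its class is a combination, with positive integer coefficients, of the pull-backs of the ample generators of the groups $\Pic(G/P)$, where $P$ runs through the maximal parabolic subgroups containing $Q$.

\subsection{Monoids}

Dickson's lemma states that a subset of $\N^s$ has only finitely many minimal elements for the componentwise order. We need two well-known consequences.

\begin{lemma} \label{lem:monoid}
Let $\Lambda$ be a finitely generated abelian group, and let $\Gamma \subset \Lambda$ be a finitely generated submonoid.
\begin{enumerate}[(a)]
\item Let $\Phi \subset \Lambda$ be finite, and let $\Xi$ be a subset of $\Phi + \Gamma$. Then $\Xi \subset \Xi_0 + \Gamma$ for some finite subset $\Xi_0 \subset \Xi$.
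\item Let $\Gamma \subset E \subset \Lambda$ be a submonoid such that every element of $E$ has a positive multiple in $\Gamma$. Then $E$ is finitely generated.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma_1, \ldots, \gamma_s$ generate $\Gamma$. For (a) we may assume that $\Phi = \{ \varphi \}$. The set of $n \in \N^s$ with $\varphi + \sum n_i \gamma_i \in \Xi$ has finitely many minimal elements, and we take for $\Xi_0$ the corresponding elements of $\Xi$.

For (b), let $\Phi$ be the finite set of elements of $\Lambda$ whose image in $\Lambda \otimes \R$ lies in $\sum_i [0,1] \gamma_i$. The image of any $e \in E$ has the form $\sum t_i \gamma_i$ with $t_i \geq 0$, so $e - \sum \lfloor t_i \rfloor \gamma_i \in \Phi$. Thus $E \subset \Phi + \Gamma$. By (a), the monoid $E$ is generated by $\Gamma$ and finitely many further elements.
\end{proof}

\subsection{Rational maps and their divisors} \label{sub:maps}

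Let $X$ be a normal variety with function field $F$. A rational map $f$ from $X$ to a projective variety is a morphism outside a closed set of codimension at least two. We pull back divisors and line bundles on this open set and extend the result to a divisor, or a divisor class, on $X$.

Let $V$ be a finite-dimensional vector space. For $0 \neq w \in V \otimes F$ and a prime divisor $D \subset X$, let $\ord_D(w)$ be the minimum of the orders along $D$ of the coordinates of $w$. It does not depend on the choice of a basis of $V$. We set
$$
\dv(w) = \sum_D \ord_D(w) \, D.
$$
Rational maps $f \colon X \dashrightarrow \PP(V)$ correspond to $F$-lines $F w \subset V \otimes F$. If $\xi$ is a linear form on $V$ with $\xi(w) \neq 0$, the hyperplane $\{ \xi = 0 \}$ pulls back to the effective divisor $\dv(\xi(w)) - \dv(w)$. Hence
\begin{equation} \label{eq:pullback}
f^* \sO(1) \sim - \dv(w).
\end{equation}

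Suppose that a group $G$ acts on $X$ and linearly on $V$. Then $G$ acts semilinearly on $V \otimes F$ by $(g \cdot w)(x) = g \, w(g^{-1} x)$, and
\begin{equation} \label{eq:translate}
\dv(g \cdot w) = g(\dv(w)).
\end{equation}
The map $f$ is equivariant if and only if the line $F w$ is $G$-stable.

\section{Schubert divisors}

\subsection{Reduction to Schubert divisors}

The proof of the next proposition uses the point of the moment polytope closest to the origin. The role of this point in instability theory goes back to Kirwan \cite{Kir84} and Ness \cite{Nes84}. The description of the polytope by highest weights is due to Mumford \cite[Appendix]{Nes84} and Brion \cite{Bri87}.

\begin{proposition} \label{prop:reduction}
Let $X$ be a normal variety with an action of a connected linear algebraic group $G$, and let $D$ be an effective divisor on $X$. Then some positive multiple of $D$ is linearly equivalent to the sum of an invariant effective divisor and finitely many Schubert divisors.
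\end{proposition}

\begin{proof}
Removing the singular locus, we may assume that $X$ is smooth. By Theorem \ref{thm:linearisation} we may assume that $L = \sO_X(D)$ is linearised. Since $H^0(X, L) \neq 0$, it contains a simple finite-dimensional $G$-module $W$. Let
$$
R = \bigoplus_{m \geq 0} R_m \subset \bigoplus_{m \geq 0} H^0(X, L^{\otimes m})
$$
be the subalgebra generated by $W$. It is a finitely generated domain.

The unipotent radical $R_u(G)$ acts trivially on $W$, and the centre of the reductive group $G / R_u(G)$ acts on $W$ by scalars. Let $G'$ be the derived group of $G / R_u(G)$. It is semisimple (possibly trivial) and acts on $R$. A subspace of $R_m$ is $G$-stable if and only if it is $G'$-stable. We fix a maximal torus of $G'$, a Borel subgroup containing it with unipotent radical $U$, and a positive definite rational quadratic form $\| \cdot \|^2$ on the space of weights that is invariant under the Weyl group.

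{\em Step 1. Choice of a highest weight vector.} By Theorem \ref{thm:hadziev}, the algebra $R^U$ is generated by finitely many highest weight vectors $u_i \in R_{m_i}$ with $m_i > 0$. Let $\lambda_i$ be the weight of $u_i$, and let $\Pi$ be the convex hull of the points $\lambda_i / m_i$. If $R_m$ contains a highest weight vector of weight $\lambda$ and $m > 0$, then $\lambda / m \in \Pi$. Conversely every rational point of $\Pi$ arises in this way, because the monomials in the $u_i$ are non-zero.

The point of $\Pi$ of minimal norm is the orthogonal projection of the origin to the affine span of a face, so it is rational. We can therefore choose $m > 0$ and a highest weight vector $u \in R_m$, of weight $\lambda$, with the following property:
\begin{equation} \label{eq:minimal}
\| \mu \| \geq k \| \lambda \| \quad \text{for all } k \geq 1 \text{ and all highest weights } \mu \text{ of } R_{km}.
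\end{equation}
Let $W' \subset R_m$ be the simple $G'$-module generated by $u$. It is $G$-stable, so it defines a $G$-equivariant rational map
$$
\varphi \colon X \dashrightarrow \PP(W'^{\vee}).
$$
Let $Y$ be the closure of the image. Its homogeneous coordinate ring is the subalgebra $R' = \bigoplus_k R'_k$ of $R$ generated by $W'$, where $R'_k \subset R_{km}$.

{\em Step 2. The variety $Y$ is homogeneous.} Let $v \in R'_k$ be a highest weight vector, of weight $\mu$. Since $R'_k$ is a quotient of $\Sym^k W'$, the weight $\mu$ lies in the convex hull of the Weyl orbit of $k \lambda$. All points of this convex hull outside the orbit itself have norm less than $k \| \lambda \|$. By \eqref{eq:minimal} the weight $\mu$ lies in the orbit, and since it is dominant we get $\mu = k \lambda$. The corresponding weight space of $\Sym^k W'$ is spanned by $u^k$. So $v$ is a multiple of $u^k$.

Now let $Y_0 \subset Y$ be a closed $G'$-orbit, and let $I \subset R'$ be its homogeneous ideal. It is prime and $G'$-stable. If $I \neq 0$, it contains a homogeneous highest weight vector, hence a power of $u$, hence $u$. Then $I$ contains $W'$, which is impossible since $Y_0$ is not empty. Thus $Y = Y_0$. Since $G$ and $G'$ have the same image in $\PGL(W')$, we obtain $Y \cong G/Q$ for a parabolic subgroup $Q \subset G$.

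{\em Step 3. Conclusion.} Let $N$ be the fixed divisor of the linear system $W'$. It is $G$-stable, so it is invariant because $G$ is connected. We have
$$
m D \sim N + \varphi^* \sO_Y(1).
$$
The ample class $\sO_Y(1)$ is a sum of pull-backs of ample generators under projections $G/Q \to G/P$ with $P$ maximal parabolic; the sum is empty if $Y$ is a point. Composing $\varphi$ with these projections shows that $\varphi^* \sO_Y(1)$ is the class of a sum of Schubert divisors.
\end{proof}

\subsection{Classes of equivariant maps}

In the next statement the group is not assumed to be linear. This will be needed in Section \ref{sec:albanese}.

\begin{proposition} \label{prop:finite}
Let $X$ be a normal variety with an action of a connected algebraic group $G$, and let $V$ be a finite-dimensional $G$-module. Then there is a finite set $\Phi$ of divisors on $X$ such that every $G$-equivariant rational map $f \colon X \dashrightarrow \PP(V)$ satisfies
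$$
f^* \sO(1) \sim M + N
$$
with $M \in \Phi$ and $N$ effective and invariant. If $G$ has a dense orbit, one can take $N = 0$.
\end{proposition}

\begin{proof}
We use the notation of Subsection \ref{sub:maps}, so $f$ corresponds to a $G$-stable line $\ell \subset V \otimes F$.

{\em Step 1. Parametrising the stable lines.} Choose a maximal family $\ell_1, \ldots, \ell_r$ of $G$-stable lines that are linearly independent over $F$. Every $G$-stable line $\ell$ is contained in $\bigoplus_j \ell_j$. Call the set of indices $j$ such that $\ell$ projects non-trivially to $\ell_j$ the support of $\ell$. There are finitely many possible supports, so it suffices to treat the stable lines with a given support $J$.

Fix one such line, and write a generator as $\sum_{j \in J} w_j$ with $0 \neq w_j \in \ell_j$. An element $g \in G$ multiplies this generator by some $c_g \in F^*$. Since $g$ preserves each $\ell_j$, we have
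$$
g \cdot w_j = c_g \, w_j \qquad \text{for all } j \in J.
$$
Fix also $j_0 \in J$. An arbitrary stable line $\ell$ with support $J$ has a generator
$$
w = \sum_{j \in J} a_j w_j, \qquad a_j \in F^*, \quad a_{j_0} = 1.
$$
The vector $g \cdot w = c_g \sum_j (g \cdot a_j) \, w_j$ is proportional to $w$. Comparing the coefficients of $w_{j_0}$, we see that the factor is $c_g$. Hence $g \cdot a_j = a_j$ for all $g$ and $j$, so the $a_j$ are invariant rational functions.

{\em Step 2. Comparing divisors.} Consider $a = (a_j)$ as an element of $\C^J \otimes F$, and set $N = - \dv(a)$. Since $a_{j_0} = 1$, the divisor $N$ is effective. Each of its components is a pole of some invariant function $a_j$, so it is $G$-stable by connectedness of $G$. If $G$ has a dense orbit, the $a_j$ are constant and $N = 0$.

The $F$-linear map $F^J \to V \otimes F$ sending $a$ to $w$ is injective and does not depend on $\ell$. Choose a left inverse, and write both maps as matrices with respect to the standard basis of $\C^J$ and a basis of $V$. Let $\Delta$ be an effective divisor such that $\dv(h) \geq - \Delta$ for every non-zero entry $h$ of these two matrices. Then
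$$
\dv(w) \geq \dv(a) - \Delta \qquad \text{and} \qquad \dv(a) \geq \dv(w) - \Delta.
$$
So $M = \dv(a) - \dv(w)$ satisfies $- \Delta \leq M \leq \Delta$. As $\Delta$ does not depend on $\ell$, this leaves finitely many possibilities for $M$. By \eqref{eq:pullback} we have $f^* \sO(1) \sim - \dv(w) = M + N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Denote the group by $G$, and let $P_1, \ldots, P_s$ represent its conjugacy classes of maximal parabolic subgroups. By Theorem \ref{thm:linearisation} we may assume that the ample generator of $\Pic(G/P_i)$ is linearised. It then defines an equivariant embedding $G/P_i \subset \PP(V_i)$ for some $G$-module $V_i$.

Let $\Xi \subset \Lambda$ be the set of classes of Schubert divisors. Proposition \ref{prop:finite}, applied to $V_1, \ldots, V_s$, shows that $\Xi$ is contained in finitely many translates of $\Gamma$. By Lemma \ref{lem:monoid}(a) there are Schubert divisors $D_1, \ldots, D_k$ such that $\Xi$ is contained in the finitely generated monoid
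$$
\Gamma' = \Gamma + \sum_{i=1}^k \N \, c(D_i).
$$
Now (b) follows from Proposition \ref{prop:reduction}. The monoid of effective classes contains $\Gamma'$, so (a) follows from (b) and Lemma \ref{lem:monoid}(b).
\end{proof}

\section{Varieties with large orbits}

\subsection{Orbits of codimension at most one}

\begin{lemma} \label{lem:invariant}
In the situation of Theorem \ref{thm:main}, the invariant prime divisors have only finitely many classes in $\NS(X)$.
\end{lemma}

\begin{proof}
Let $q \colon X^\circ \to T$ be as in Theorem \ref{thm:rosenlicht}. A general orbit has maximal dimension, so $\dim T \leq 1$. The set $X \setminus X^\circ$ contains finitely many prime divisors. If $T$ is a point, no invariant divisor meets $X^\circ$ and we are done.

Assume that $T$ is a curve. After shrinking it, $T$ and $q$ are smooth. An invariant prime divisor meeting $X^\circ$ contains a fibre of $q$, so it is the closure of this fibre. Let $\overline{T}$ be the smooth completion of $T$, and regard $q$ as a rational map $X \dashrightarrow \overline{T}$. The divisors $q^* t$ with $t \in \overline{T}$ are push-forwards of the fibres of a resolution of $q$, so they are algebraically equivalent. A prime divisor contained in $X \setminus X^\circ$ appears in at most one of them. Thus, for all but finitely many $t \in T$, the closure of the fibre over $t$ is equal to $q^* t$.
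\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:invariant} we can apply Theorem \ref{thm:general} to the natural map $\Pic(X) \to \NS(X)$. This gives (a), and shows that $\Eff(X)$ is generated by the finitely many classes of invariant prime divisors and by $D_1, \ldots, D_k$. A finitely generated cone is closed.
\end{proof}

\subsection{Homogeneous spaces}

\begin{proof}[Proof of Corollary \ref{cor:characters}]
Let $\widehat{H}$ be the character group of $H$, which is finitely generated. For $\chi \in \widehat{H}$, let $L_\chi$ be the line bundle on $G/H$ whose sections are the regular functions $s$ on $G$ with $s(gh) = \chi(h) s(g)$. The sequence
$$
\widehat{H} \to \Pic(G/H) \to \Pic(G)
$$
is exact \cite[\S 3]{KKV89} and $\Pic(G)$ is finite \cite[\S 4]{KKLV89}, so $\Pic(G/H)$ is finitely generated. There are no invariant prime divisors on $G/H$. By Theorem \ref{thm:general}, the monoid of effective classes in $\Pic(G/H)$ has finitely many generators $e_1, \ldots, e_s$.

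A character $\chi$ is the weight of an $H$-eigenvector $v$ in a finite-dimensional $G$-module if and only if $L_\chi$ has a non-zero section. Indeed the matrix coefficients $g \mapsto \xi(gv)$ are sections of $L_\chi$. Conversely a section is an eigenvector for the action of $G$ on $\C[G]$ by right translations, which is locally finite.

Let $\chi_1, \ldots, \chi_r$ generate $\widehat{H}$ as a monoid. The monoid in the statement is then the image of
$$
\Big\{ (a,b) \in \N^r \times \N^s \ \Big| \ \sum_i a_i [L_{\chi_i}] = \sum_j b_j e_j \Big\}
$$
under $(a,b) \mapsto \sum a_i \chi_i$. The displayed monoid is generated by its minimal non-zero elements, and these are finite in number by Dickson's lemma.
\end{proof}

\subsection{A compactification of $\PGL_3$} \label{sub:example}

Let $V$ be a vector space of dimension three, and let $p_1, \ldots, p_9 \in \PP(V)$ be very general points, seen as lines in $V$. Let $X$ be the blow-up of $\PP^8 = \PP(V \otimes \C^3)$ along the nine disjoint planes $\PP(p_i \otimes \C^3)$. We write $H$ for the hyperplane class, $E_i$ for the exceptional divisors and $E = \sum_i E_i$. The group $G = \PGL_3$ acts on $X$ through the second factor, and the tensors of rank three form a dense orbit with trivial stabiliser.

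\begin{proposition}
The cone $\Eff(X)$ is generated by the classes
$$
E_i, \qquad 3H - 2E, \qquad H - E_i - E_j \quad (i \neq j), \qquad 2H - E - E_i.
$$
The cone $\Nef(X)$ is not polyhedral. In particular the Cox ring of $X$ is not finitely generated.
\end{proposition}

\begin{proof}
The invariant prime divisors are the $E_i$ and the strict transform of the determinantal cubic. This cubic has multiplicity two along the tensors of rank one, so its strict transform has class $3H - 2E$.

A linear form $\xi$ on $V$ maps a tensor $x \in V \otimes \C^3$ to a vector $\xi(x) \in \C^3$. An equivariant map is determined by its value at one point of the dense orbit. Hence the equivariant rational maps to the two flag varieties $\PP(\C^3)$ and $\PP(\wedge^2 \C^3)$ are exactly
$$
x \mapsto [\xi(x)] \qquad \text{and} \qquad x \mapsto [\xi_1(x) \wedge \xi_2(x)],
$$
with $\xi \neq 0$ and $\xi_1 \wedge \xi_2 \neq 0$. The first map gives the class $H - \sum_{\xi(p_i) = 0} E_i$, and at most two of the points lie on a line. For the second map, the coordinates vanish to order two along $\PP(p_i \otimes \C^3)$ if $\xi_1(p_i) = \xi_2(p_i) = 0$, and to order one otherwise. So its class is $2H - E - E_i$ for some $i$, or $2H - E$. The first statement now follows from Theorem \ref{thm:main}.

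Let $S$ be the blow-up of $\PP(V)$ in the nine points. It contains infinitely many $(-1)$-curves \cite{Nag60}, so $\Nef(S)$ is not polyhedral. We embed $S$ in $X$ as the strict transform of $\PP(V \otimes v)$ for some $0 \neq v \in \C^3$. Restriction identifies $N^1(X)$ with $N^1(S)$, and $\Nef(X) \subset \Nef(S)$.

Conversely, a non-zero linear form $\eta$ on $\C^3$ induces a projection $V \otimes \C^3 \to V$, hence a rational map $\pi_\eta \colon X \dashrightarrow S$. The pull-back $\pi_\eta^*$ is inverse to the restriction. We claim that for a given point of $X$ and general $\eta$, the map $\pi_\eta$ is a morphism near this point. Let $[x] \in \PP^8$ be the image of the point. Then $\eta(x) \neq 0$, and $\eta(x) \notin p_i$ unless $x \in p_i \otimes \C^3$. In the latter case the point lies on $E_i$ and is given by a normal direction $0 \neq n \in (V / p_i) \otimes \C^3$. As $\eta(n) \neq 0$, the ideal of $p_i$ pulls back to the ideal of $E_i$ near the point. This proves the claim.

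It follows that every basepoint-free class on $S$ is basepoint-free on $X$. So $\Nef(X) = \Nef(S)$. The last statement follows from \cite{HK00}.
\end{proof}

\section{Almost homogeneous manifolds} \label{sec:albanese}

In this section $X$ is a projective manifold such that $G = \Aut^0(X)$ has a dense orbit $X^\circ = G/H$. By the theorems of Chevalley and Rosenlicht (see \cite{Ros56, BSU13}), the group $G$ has a connected normal linear subgroup $G_0$ such that $G / G_0$ is an abelian variety, and $G = G_0 Z$, where $Z$ is the centre of $G$.

The quotient $A = G / G_0 H$ is an abelian variety. Since $X$ is smooth, the projection $X^\circ \to A$ extends to a morphism $\alpha \colon X \to A$. It is $G$-equivariant, hence smooth. The fibres of $X^\circ \to A$ are the $G_0$-orbits. They are unirational, so every morphism from $X$ to an abelian variety contracts them. Thus $\alpha$ is the Albanese map.

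\begin{lemma} \label{lem:vertical}
A $G_0$-stable prime divisor $D \subset X$ is contained in $X \setminus X^\circ$, or it is the pull-back of a prime divisor on $A$.
\end{lemma}

\begin{proof}
Assume that $D$ meets $X^\circ$. Then $D \cap X^\circ$ is a union of fibres of $X^\circ \to A$, so it is the preimage of a prime divisor $D' \subset A$. The divisor $\alpha^* D'$ is reduced. A prime divisor in $X \setminus X^\circ$ is $G$-stable, so it surjects onto $A$ and does not appear in $\alpha^* D'$. Hence $D = \alpha^* D'$.
\end{proof}

Theorem \ref{thm:general} does not apply to $G_0$ directly, since the effective monoid of $A$ need not be finitely generated. We use the centre to replace $G_0$-equivariant maps by $G$-equivariant ones.

\begin{proposition} \label{prop:average}
There are finitely many effective divisors $M_1, \ldots, M_l$ on $X$ with the following property. For every Schubert divisor $D$ of the $G_0$-variety $X$, there are $m > 0$, an index $i$ and a $G_0$-invariant effective divisor $N$ such that $m D \equiv M_i + N$.
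\end{proposition}

\begin{proof}
It suffices to consider the maps to one flag variety $Y = G_0 / P$. The central subgroup $G_0 \cap Z$ acts trivially on $Y$, so $G$ acts on $Y$ through $G / Z = G_0 / (G_0 \cap Z)$. Hence $V = H^0(Y, -K_Y)^\vee$ is a $G$-module, and the anticanonical embedding $Y \subset \PP(V)$ is equivariant.

Let $f \colon X \dashrightarrow Y \subset \PP(V)$ be the $G_0$-equivariant map defining $D$, and let $F w \subset V \otimes F$ be the corresponding line. By \eqref{eq:pullback} we have $- \dv(w) \sim e D$, where $e > 0$ is the Fano index of $Y$. The line $F w$ is $G_0$-stable and $G = G_0 Z$, so the $F$-span of the vectors $z \cdot w$ with $z \in Z$ is $G$-stable. Choose a basis of this span of the form $w_j = z_j \cdot w$, $j = 1, \ldots, r$. Then
$$
w' = w_1 \wedge \cdots \wedge w_r
$$
spans a $G$-stable line in $(\wedge^r V) \otimes F$. It defines a $G$-equivariant rational map $f' \colon X \dashrightarrow \PP(\wedge^r V)$.

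The coordinates of $w'$ are multilinear forms in the coordinates of the $w_j$, so the divisor
$$
N = \dv(w') - \sum_{j=1}^r \dv(w_j)
$$
is effective. It only depends on the lines $F w_j$, and these are $G_0$-stable because the $z_j$ are central. By \eqref{eq:translate}, the divisor $N$ is $G_0$-invariant. Since $G$ is connected, \eqref{eq:translate} also gives $\dv(w_j) \equiv \dv(w)$. Therefore
$$
r e D \equiv - \sum_{j=1}^r \dv(w_j) = - \dv(w') + N \sim f'^* \sO(1) + N.
$$
The class $f'^* \sO(1)$ is effective. Since $G$ has a dense orbit and $r \leq \dim V$, Proposition \ref{prop:finite} shows that it takes only finitely many values.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:albanese}]
Let $D_1, \ldots, D_k$ be the prime divisors in $X \setminus X^\circ$ together with the divisors $M_i$ of Proposition \ref{prop:average}. Apply Proposition \ref{prop:reduction} to the action of $G_0$. Together with Lemma \ref{lem:vertical} and Proposition \ref{prop:average}, it yields
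$$
\Eff(X) = \alpha^* \Eff(A) + \sum_{i=1}^k \R_{\geq 0} [D_i].
$$
On an abelian variety we have $\Psef(A) = \Nef(A)$. The cone $\Psef(X)$ contains no line, so the sum of two closed convex subcones is closed. Taking closures gives (a).

By (a), if $\Nef(A)$ is rational polyhedral then so is $\Psef(X)$. Conversely, a class on $A$ is pseudoeffective if and only if its pull-back to $X$ is. So $\Nef(A)$ is the intersection of $\Psef(X)$ with a rational subspace, and it is rational polyhedral if $\Psef(X)$ is. Now (b) follows from Bauer's theorem \cite{Bau98}: the nef cone of an abelian variety is rational polyhedral if and only if the variety is isogenous to a product of pairwise non-isogenous abelian varieties of Picard number one.
\end{proof}

\section{Cones of curves}

In this section $X$ and $G$ are as in Theorem \ref{thm:curves}. We show that nefness on $X$ can be tested by pseudoeffectivity on finitely many $G$-stable subvarieties.

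\begin{lemma} \label{lem:stratum}
Let $Y \subset X$ be a closed $G$-stable subvariety of positive dimension. Then there is a closed $G$-stable subset $Y' \subsetneq Y$ with the following property. If $L$ is a line bundle on $X$ such that $L|_Y$ is big, then $L \cdot C \geq 0$ for every curve $C \subset Y$ not contained in $Y'$.
\end{lemma}

\begin{proof}
We start with an observation. Let $C$ be a curve, and assume that a positive power of $L$ has a non-zero section $s$ on the variety $\overline{G \cdot C}$. Then some translate $gC$ is not contained in the zero set of $s$. Since $G$ is connected, we get $L \cdot C = L \cdot gC \geq 0$.

{\em 1st case. $Y$ has a dense orbit.} Let $Y'$ be the complement of this orbit. If $C \not\subset Y'$, then $\overline{G \cdot C} = Y$ and the observation applies.

{\em 2nd case. The general orbit in $Y$ has codimension one.} Let $q \colon Y^\circ \to T$ be as in Theorem \ref{thm:rosenlicht}. We may assume that $T$ is a smooth curve. Let $\sY \subset Y \times T$ be the closure of the graph of $q$. It is a variety, projective and flat over $T$, and its fibres have pure dimension $\dim Y - 1$. The complement of the graph meets a general fibre in dimension at most $\dim Y - 2$, and a general fibre is reduced. After shrinking $T$, every fibre $\sY_t$ is therefore the closure of the orbit $q^{-1}(t)$, with its reduced structure. Set $Y' = Y \setminus Y^\circ$.

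Assume that $L|_Y$ is big, and choose $m > 0$ with $H^0(Y, L^{\otimes m}) \neq 0$. A non-zero section vanishes identically on only finitely many $\sY_t$. By semicontinuity we have $H^0(\sY_t, L^{\otimes m}) \neq 0$ for all $t \in T$. If $C \subset Y$ meets $Y^\circ$, then $\overline{G \cdot C}$ is some $\sY_t$ when $q$ is constant on $C$, and it is $Y$ otherwise. In both cases the observation applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curves}]
Apply Lemma \ref{lem:stratum} to $Y = X$, then to the positive-dimensional irreducible components of $Y'$, and so on. These components are $G$-stable since $G$ is connected. We obtain finitely many $G$-stable subvarieties $Y_1, \ldots, Y_s$ such that a line bundle that is big on every $Y_i$ is nef.

Let $\widetilde{Y}_i \to Y_i$ be a projective $G$-equivariant resolution of singularities \cite[Ch.3]{Kol07}, and let $\mu_i \colon \widetilde{Y}_i \to X$ be the induced morphism. Each $\widetilde{Y}_i$ has an orbit of codimension at most one. By Theorem \ref{thm:main}, the cone
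$$
\mathcal{C} = \{ L \in N^1(X) \mid \mu_i^* L \in \Psef(\widetilde{Y}_i) \text{ for } i = 1, \ldots, s \}
$$
is rational polyhedral. It contains $\Nef(X)$.

Conversely, let $L \in \mathcal{C}$ be a rational class, let $H$ be ample on $X$, and let $\varepsilon > 0$ be rational. Then $\mu_i^*(L + \varepsilon H)$ is big, so $L + \varepsilon H$ is big on every $Y_i$ and hence nef. Letting $\varepsilon$ tend to zero, we see that $L$ is nef. Since $\mathcal{C}$ is generated by rational classes, we get $\Nef(X) = \mathcal{C}$. The closed cone of curves is the dual cone, so it is rational polyhedral too.
\end{proof}

\end{document}
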